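\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\cy}[1]{\langle #1\rangle}

\title{Cell decompositions of marked cycle curves by moving a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

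\begin{document}

\begin{abstract}
Davis, Mukundan, Stoll and Tiozzo cut the curves of marked $p$-cycles over
$\Per_1(0)$ and $\Per_2(0)$ into polygons whose edges are labelled by primitive
components of the Mandelbrot set. We give a shorter proof of their theorem,
without veins, bubble rays or matings. Over $\Per_1(0)$ the complex is read off
from a chord diagram. It is then carried to $\Per_2(0)$ along a path of lines
through $\Per_1(-1)=\Per_2(1)$. On the way, the edges coming from the $1/2$-limb
escape to infinity and all the others persist.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$p$-cycle} of a rational map is a periodic orbit with exactly $p$
points. As the map moves in a one-parameter algebraic family, its $p$-cycles
sweep out a curve.

\begin{definition}
The \emph{marked cycle curve} $\Cyc_p(\F)$ of a family $\F=\{f_u\}$ is the smooth
projective model, possibly disconnected, of the curve of pairs $(u,\xi)$ with
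$\xi$ a $p$-cycle of $f_u$. We write $\pi:\Cyc_p(\F)\to\Ch$ for the projection
to $u$, and call the points of $\pi^{-1}(\infty)$ \emph{poles}.
\end{definition}

We consider two families:
\begin{enumerate}
\item $\F_1=\Per_1(0)$, given by $f_c(z)=z^2+c$, where the fixed point $\infty$
is never marked;
\item $\F_2=\Per_2(0)$, given by $g_a(z)=(z^2+a)/(1-z^2)$ with $a\neq-1$.
\end{enumerate}
Our purpose is a simpler proof of the main theorem of Davis, Mukundan, Stoll and
Tiozzo \cite{DMST}, which we state in the following precise form.

\begin{theorem}\label{main}
For every $p\ge1$ and $m=1,2$, the surface $\Cyc_p(\F_m)$ has a cell
decomposition isomorphic to the complex $\Sigma_{p,m}$ glued from polygons in
Algorithm~\ref{algo}. Its cells are labelled bijectively: the edges by the
primitive components of period $p$ in the Mandelbrot set (outside the $1/2$-limb
if $m=2$), the vertices by binary cycles, and the faces by duos if $m=1$ and by
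trios if $m=2$.

For $p\ge3$, the vertices are the points of $\pi^{-1}(0)$ and each face contains
exactly one pole. Each edge contains exactly one ramification point of $\pi$,
and there are no others over $\C$.
\end{theorem}

\subsection{The cell structure}

Let $C_p$ be the set of \emph{binary cycles}, that is, of $p$-cycles of the shift
on binary sequences. We regard them as cycles of angles under doubling, and write
$\cy\theta$ for the cycle of $\theta$. (The angles $0=.000\ldots$ and
$1=.111\ldots$ are kept distinct.) Let $P_{p,1}$ be the set of primitive
hyperbolic components of period $p$ in the Mandelbrot set $\M$, and $P_{p,2}$
the set of those outside the $1/2$-limb. Each component $H$ has two
characteristic angles $\theta_H^-<\theta_H^+$.

A \emph{duo} is a set $[A]_1=\{A,\bar A\}$, where $A\in C_p$ and $\bar A$ is
obtained by flipping every digit. A \emph{trio} is a $p$-cycle of $z^{-2}$ up to
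rotation by cube roots of unity. For $p\ge3$ and $A=\cy\theta$, let $[A]_2$ be
the trio containing $e^{2\pi i\theta^*}$, where $\theta^*$ is obtained from
$\theta$ by flipping the digits in odd positions.

\begin{algorithm}\label{algo}
Let $\Theta$ be the set of characteristic angles of the components in $P_{p,m}$.
For $\theta\in\Theta$, let $\theta'$ be the other angle of the same component.
\begin{enumerate}
\item Move counterclockwise from $\theta'$ to the next angle in
$\Theta\cap\cy{\theta'}$, making a full turn if necessary. Call this angle
$s(\theta)$.
\item For each cycle of the permutation $s$, take a polygon with consecutive
sides $\theta,s(\theta),\dots$. The side $\theta$ runs from a corner labelled
$\cy\theta$ to a corner labelled $\cy{\theta'}$.
\item Glue the sides $\theta$ and $\theta'$ in opposite directions, and label the
resulting edge by their component. A binary cycle disjoint from $\Theta$
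contributes a sphere with one vertex and one face.
\item Call the corner between $\theta$ and $s(\theta)$ \emph{initial} if the move
in step (1) passes the angle $0$. The corner at an isolated vertex is also
initial. For $p\ge3$, give the label $[A]_m$ to a face with an initial corner
labelled $A$. For $p\le2$ there is only one face, one duo and one trio.
\end{enumerate}
\end{algorithm}

Steps (1)--(3) are the ``telephone algorithm'' of \cite{DMST}, except that for
$m=2$ the vertices are renamed there by ternary words. That step (4) is
consistent is part of the theorem. For $m=2$, the rule in \cite{DMST} for reading
off the trio of a face depends on a conjecture; step (4) is a different rule,
and needs none. For $m=1$ we also recover their description of the faces by
kneading sequences.

\begin{example}
Take $p=5$ and $m=2$. In units of $1/31$, the pairs of angles are $(3,4)$,
$(5,6)$, $(7,8)$, $(23,24)$, $(25,26)$, $(27,28)$, and
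\[
s=(4\ \ 6\ \ 5\ \ 24\ \ 27\ \ 7)\,(3\ \ 8\ \ 25\ \ 26\ \ 28\ \ 23).
\]
The two hexagons glue to a sphere with six vertices and six edges. The initial
corners of the first are labelled by the cycles of $1/31$, $5/31$ and $7/31$. The
corresponding angles $\theta^*$ are $21/33$, $17/33$ and $19/33$, which do
determine the same trio.
\end{example}

\subsection{From $\Per_1(0)$ to $\Per_2(0)$}

The proof in \cite{DMST} lifts veins of the Mandelbrot set. For $m=2$ it rebuilds
the polynomial theory inside $\Per_2(0)$, using dynamical and parameter bubble
rays \cite{AY}, the theorem that this parameter space is itself a mating
\cite{Du}, and a recoding of the basilica.

We compute only once, for polynomials. The two families are lines in the moduli
space of quadratic rational maps, and they are joined by the path of lines
\[
\Per_1(0)\ \rightsquigarrow\ \Per_1(-1)=\Per_2(1)\ \rightsquigarrow\ \Per_2(0).
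\]
The branch values coming from primitive components never collide along this
path. Those in the $1/2$-limb escape at the middle line, and no others leave or
arrive. This explains why the graph of $\Sigma_{p,2}$ is that of $\Sigma_{p,1}$
with some edges erased.

Beyond textbook facts \cite{Mi06,Si}, we quote the landing theorem for periodic
rays of $\M$, Milnor's coordinates on moduli space, straightening of
quadratic-like maps, and Pommerenke's inequality. No result of \cite{DMST} is
used, nor any structure theorem for $\Per_2(0)$. Our edges are lifts of ordinary
arcs rather than of veins, and we neither need nor reprove the description of
maps in $\Per_2(0)$ as matings.

\subsection{History}

The monodromy of periodic points of $z^2+c$ was determined by Bousch \cite{Bo}
and by Lau and Schleicher \cite{LS}, and a graph encoding it appears in
\cite{DKO}. The complexes $\Sigma_{p,m}$, the duos and trios, and the plan of
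lifting a tree that joins $0$ to the branch values are from \cite{DMST}.
Section~\ref{S:per1} is a streamlined form of that plan.

The deformation draws on known techniques. The identity $\Per_1(-1)=\Per_2(1)$
is in Milnor \cite{Mi93}. Lemma~\ref{trans} is a case of the transversality
principle of Epstein \cite{Ep99} and Levin \cite{Le}, which Buff and Tan Lei
\cite{BT} applied to dynatomic curves. Lemma~\ref{proper} is an easy case of the
rescaling analysis in \cite{Ep00}, and Lemma~\ref{limb} is due to Petersen
\cite{Pe}. We include proofs of all three. Counting centers by degrees, as in
Proposition~\ref{paths}, is done far more generally by Kiwi and Rees \cite{KR}.

\section{Setup}

Until Section~\ref{S:low} we assume $p\ge3$.

\subsection{Cycles}

A \emph{formal cycle} is a $p$-cycle, or a cycle of period $d<p$ whose multiplier
is a primitive $(p/d)$-th root of unity. A quadratic rational map has $|C_p|$
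formal cycles counted with multiplicity, and they vary continuously with the
map, being the zeros of the dynatomic polynomial \cite[\S4.1]{Si}. A $p$-cycle
of multiplier different from $1$ is simple. Any other formal cycle has some
number $\nu\ge1$ of cycles of petals; its multiplicity is $\nu+1$ if its period
is $p$, and $\nu$ otherwise.

Every map in our families has a distinguished cycle $W$, which is either an
attracting cycle of period at most $2$ or a fixed point of multiplier $-1$. Since
$W$ attracts one of the two critical points, there is at most one cycle of petals
elsewhere. Call such a map \emph{singular} if it has a $p$-cycle of multiplier
$1$. That cycle is then unique and double, and all other formal cycles are
simple. For a nonsingular map they are all simple. Hence singularity is a closed
condition, and formal cycles form a covering space over any continuous family of
nonsingular maps.

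The \emph{signature} of a cycle disjoint from $\R\cup\{\infty\}$ is its
itinerary, with $0$ for the upper half-plane and $1$ for the lower one.

\begin{lemma}\label{sign}
Along the real families $f_c$, $c\ge-1$, and $g_a$, $a\ge0$, no formal cycle
meets $\R\cup\{\infty\}$. So signatures are constant along these families.
\end{lemma}

\begin{proof}
A real cycle lies in an interval on which the map is monotone: $[c,0]$ or
$[0,\infty]$ for $f_c$, and $[-\infty,-1]$ or $[0,1)$ for $g_a$. So its period is
at most $2$, and to be a formal cycle it would have to be a $2$-cycle of
multiplier $-1$. But the $2$-cycle has multiplier $4(c+1)$ or $0$.
\end{proof}

The cycle $e^{2\pi iA}$ of $f_0$ has signature $A$. The maps $f_c$ with
$-1\le c\le0$ are nonsingular, and $g_0$ is $f_{-1}$ in the coordinate $1/z$. So
for both families the signature identifies $\pi^{-1}(0)$ with $C_p$. We call the
point with signature $A$ the \emph{vertex} $A$.

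\subsection{Hyperbolic components and external rays}

Write $\Ray(\theta)$ for the parameter ray of angle $\theta$. The following is
classical; see \cite{DH} or \cite[\S\S1--6]{Mi00}.

\begin{theorem}[Douady--Hubbard]\label{DH}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] The parameter rays of period $n$ land in pairs $\Ray(\theta_H^\pm)$ at
the roots $c_H$ of the hyperbolic components $H$ of period $n$. The curves
$\ell_H=\Ray(\theta_H^-)\cup\{c_H\}\cup\Ray(\theta_H^+)$, over all periods, are
pairwise disjoint.
\item[(b)] $H$ is primitive if and only if $\cy{\theta_H^-}\neq\cy{\theta_H^+}$.
The roots of these components are exactly the parameters with an $n$-cycle of
multiplier $1$.
\item[(c)] The open interval $I_H=(\theta_H^-,\theta_H^+)$ contains no angle of
$\cy{\theta_H^-}\cup\cy{\theta_H^+}$.
\item[(d)] Let $\theta$ have period $n$. As long as $c$ avoids the closed
parameter rays with angles in $\cy\theta$, the dynamical ray of angle $\theta$
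lands at a repelling periodic point $\gamma_\theta(c)$ that depends continuously
on $c$. In the \emph{wake} of $H$, the side of $\ell_H$ not containing $0$, we
have $\gamma_{\theta_H^-}=\gamma_{\theta_H^+}$.
\end{enumerate}
\end{theorem}

Recall also that $\M$ is the closed main cardioid with connected limbs attached.
Let $\Lambda$ be the closed $1/2$-limb, which is cut off by the rays $1/3$ and
$2/3$ landing at $-3/4$. No $\ell_H$ of period at least $3$ meets
$[-3/4,\infty)$. So if such an $H$ is outside $\Lambda$, then $I_H$ lies in
$(0,1/3)$ or in $(2/3,1)$.

\subsection{Stars}

\begin{definition}
An \emph{adapted star} for $\F_m$ is a family of arcs $\alpha_H$,
$H\in P_{p,m}$, starting at $0$ and otherwise disjoint, with three properties.
\begin{enumerate}
\item Their endpoints are exactly the finite branch values of $\pi$.
\item They avoid $(0,\infty)$. Counterclockwise from this half-line, they leave
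$0$ in order of increasing $\theta_H^-$.
\item The loop that follows $\alpha_H$, circles its endpoint and returns acts on
$\pi^{-1}(0)$ as the transposition of $\cy{\theta_H^-}$ and $\cy{\theta_H^+}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{star}
If there is an adapted star, then Theorem~\ref{main} holds, except possibly for
the face labels. Moreover, the lift of $[0,\infty]$ from the vertex $A$ ends at
the pole of the face containing the initial corner at $A$.
\end{lemma}

\begin{proof}
The complement of the star in $\Ch$ is a disc with no branch value other than
$\infty$. So each component of its preimage is a disc with exactly one pole, and
the preimage of the star is the $1$-skeleton of a cell decomposition. The lifts
of $\alpha_H$ from $\cy{\theta_H^-}$ and $\cy{\theta_H^+}$ meet at the only
ramification point above its endpoint. Regard their union as one edge, labelled
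$H$. Every other lift of $\alpha_H$ has a free end. Erase these lifts; the faces
remain discs.

The edges at a vertex $A$ are the $H$ with an angle in $A$. Their intervals $I_H$
are pairwise disjoint, since they cannot cross by Theorem~\ref{DH}(a) and cannot
be nested by (c). As $\pi$ is conformal at the vertex, these edges leave it in
the order of the angles of $\Theta\cap A$, and the lift of $(0,\infty)$ leaves
between the last and the first. Thus a face boundary that arrives along the side
$\theta$ continues along $s(\theta)$, and the lift of $(0,\infty)$ enters the
initial corner. That lift meets no edge, so it stays in one face.
\end{proof}

\section{The cell structure over $\Per_1(0)$}\label{S:per1}

\subsection*{Edges}

\begin{proposition}\label{star1}
There is an adapted star for $\F_1$. It can be chosen disjoint from the rays
$\Ray(\theta_H^-)$, and such that $\alpha_H\setminus\{0\}$ avoids $\R\cup\Lambda$
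for every $H\in P_{p,2}$.
\end{proposition}

\begin{proof}
Consider the finitely many disjoint curves $\ell_H$ of period $p$ or $2$. By the
Schoenflies theorem, there is an orientation-preserving homeomorphism $\C\to\D$
that fixes $0$, sends $[-3/4,\infty)$ to $[-1/2,1)$, and sends each $\ell_H$ to
the straight chord with ends $e^{2\pi i\theta_H^\pm}$. For $H$ of period $p$ we
may place $c_H$ on its chord as close as we like to the end
$e^{2\pi i\theta_H^-}$. In this picture, let $\alpha_H$ be the straight segment
from $0$ to $c_H$. Property (2) and the two extra requirements are then clear.

Fix $H\in P_{p,1}$ and put $\theta^\pm=\theta_H^\pm$. The segment $\alpha_H$
crosses another chord $\ell_{H'}$ only if $I_H\subset I_{H'}$. In that case, by
Theorem~\ref{DH}(c) for $H'$, neither angle of $H'$ lies in
$\cy{\theta^-}\cup\cy{\theta^+}$. So $\gamma_{\theta^-}$ and $\gamma_{\theta^+}$
are continuous and repelling on $\alpha_H\setminus\{c_H\}$, and their orbits are
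the lifts of this arc from $\cy{\theta^-}$ and $\cy{\theta^+}$.

Now go once around $c_H$. The point $\gamma_{\theta^+}$ is continuous across
$\Ray(\theta^-)$, because $\theta^-\notin\cy{\theta^+}$. In the wake it equals
$\gamma_{\theta^-}$, which is continuous across $\Ray(\theta^+)$. So the loop
takes one lift to the other. The remaining formal cycles are simple at $c_H$ and
do not move. This proves (3). Since the $c_H$ are the only singular parameters,
it also proves (1).
\end{proof}

\subsection*{Faces}

Let $c\notin\M$ have external angle $\phi\in[0,1)$. The dynamical rays $\phi/2$
and $(\phi+1)/2$ meet at $0$ and cut the plane in two. Write $1$ for the side
containing the angles in $(\phi/2,(\phi+1)/2)$, and $0$ for the other. This is
the usual coding of the Cantor Julia set, and it identifies the $p$-cycles of
$f_c$ with $C_p$. Itineraries are constant under continuation while
$0\le\phi<1$. After a full turn of $\phi$ the dividing curve has made a half
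turn, so the two symbols are exchanged. Hence the poles correspond bijectively
to the duos.

For $c>1/4$ the dividing curve is $\R$. By Lemma~\ref{sign}, the lift of
$[0,\infty]$ from the vertex $A$ therefore ends at the pole $[A]_1$. With
Lemma~\ref{star}, this proves Theorem~\ref{main} for $m=1$ and $p\ge3$.

\subsection*{Kneading sequences}

The two lifts of $\Ray(\theta_H^-)$ from the ramification point leave the edge
$H$ on opposite sides, and reach poles without meeting any edge. By the proof of
Proposition~\ref{star1}, they are the limits of the orbit of
$\gamma_{\theta_H^-}$ from the two sides of the ray. So their itineraries are
those of the angle $\theta_H^-$ for $\phi$ just below and just above
$\theta_H^-$. These are the two words obtained from the kneading sequence
$k_1\dots k_{p-1}{*}$ of $H$ by setting ${*}=0$ and ${*}=1$. Their duos therefore
label the faces on the two sides of $H$.

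The sides of the face $\{A,\bar A\}$ occur in the order in which these lifted
rays reach its pole. First come those with word $A$, by increasing $\theta_H^-$,
and then, if $\bar A\ne A$, those with word $\bar A$. This is the ``bar method''
of \cite{DMST}.

\section{The passage to $\Per_2(0)$}

\subsection{Setup}

We use the following facts from \cite{Mi93}. If $\lambda_1,\lambda_2,\lambda_3$
are the fixed point multipliers of $f\in\Rat_2$, then $\sigma=\sum\lambda_i$ and
$\mu=1+\prod(1+\lambda_i)$ identify the space of conjugacy classes with $\C^2$.
The $\lambda_i$ are the roots of
\begin{equation}\label{cubic}
x^3+\mu x+2=\sigma(x+1)^2 .
\end{equation}
If $\mu\neq1$ there is a unique $2$-cycle, and its multiplier is $\mu$. So the
locus $\Per_1(\lambda)$ where some $\lambda_i$ equals $\lambda$ and the level set
$\Per_2(\mu)$ are lines, and $\Per_1(-1)=\Per_2(1)$. For $\lambda\ne0$, each class
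in $\Per_1(\lambda)$ contains a map $N_{\lambda,b}(w)=(w+b+1/w)/\lambda$, with
critical points $\pm1$ and
\begin{equation}\label{coords}
\sigma=2+\frac{(2-\lambda)^2-b^2}{\lambda},\qquad
\mu=\frac{(2+\lambda)^2-(1+\lambda)^2b^2}{\lambda^2}.
\end{equation}
Conjugation by $w\mapsto-w$ changes the sign of $b$. The classes with a
nontrivial automorphism are those of the $N_{\lambda,0}$. Away from them,
$\Rat_2\to\C^2$ is a principal $\mathrm{PSL}_2(\C)$-bundle, so cycles can be
followed along paths of classes.

Our path of lines, with a coordinate $u$ on each, is as follows.
\begin{itemize}
\item For $0\le t\le1$, let $L_t=\Per_1(-t)$, parametrized by
$F_{t,u}(z)=(z^2+u)/(1-tz)$. If $\lambda=-t\ne0$, this map is conjugate to
$N_{\lambda,b}$ with $b^2=(2-\lambda)^2/(1+\lambda^2u)$.
\item For $1\le t\le2$, let $L_t=\Per_2(2-t)$, and define $u$ by
$\sigma=2-(10-t)u/(1+u)$.
\end{itemize}
The two definitions agree at $t=1$. We have $u=c$ at $t=0$, and $u=a$ at $t=2$
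because $\sigma(g_a)=2-8a/(1+a)$. The cycle $W$ is the fixed point of multiplier
$-t$ for $t\le1$, and the $2$-cycle for $t>1$.

For $t\ge1$, the symmetric classes in $L_t$ have $\sigma\in(-\infty,-6]$ by
\eqref{coords}, so their coordinates lie outside $D=(\C\setminus\R)\cup(-1,1)$.
Thus formal cycles form a covering space over the nonsingular part of
$[0,2]\times D$. Along $u=0$ the maps are, in the coordinate $1/z$ and up to real
translation, the polynomials $f_c$ with $0\ge c\ge-1$. By Lemma~\ref{sign}, the
vertex $A$ of $\F_1$ continues to the vertex $A$ of $\F_2$.

The next statement is the straightening theorem \cite{DH2} for the lines
$\Per_1(\lambda)$, $|\lambda|<1$. See \cite{GK,BB}, and \cite[\S2]{PR} for its
formulation as a holomorphic motion.

\begin{theorem}\label{motion}
For $0\le t<1$ and $c\in\M$, there is a unique class $h_t(c)\in L_t$ that is
hybrid equivalent to $f_c$ near the complement of the basin of $W$. It depends
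continuously on $(t,c)$, and $h_t$ is a bijection from $\M$ onto the set of
classes in $L_t$ with connected Julia set.
\end{theorem}

By uniqueness, in the coordinate $u$ the map $h_t$ fixes $0$ and commutes with
complex conjugation.

\subsection{Following the branch values}

We first show that singular maps do not collide.

\begin{lemma}\label{trans}
If $f\in L_{t_0}$ is singular, then for $t$ near $t_0$ the line $L_t$ contains
exactly one singular class near $f$, and this class is continuous in $t$.
\end{lemma}

\begin{proof}
Let $Z\ni z_0$ be the $p$-cycle of multiplier $1$, and let $\kappa$ be the
multiplier of $W$, as a function on $\Rat_2$ near $f$. The critical points of $f$
tend to cycles of different periods, so $f$ is not conjugate to any
$N_{\lambda,0}$. Varying $t$ shows that $d\kappa\neq0$, so $\ker d\kappa$
consists of the vectors that project into the direction of $L_{t_0}$. Let $\Phi$
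be the differential of $f\mapsto f^p(z_0)$. We have $(f^p)''(z_0)\ne0$, since $Z$
is double. So the lemma follows from the implicit function theorem, applied to
the equations $f^p(z)=z$ and $(f^p)'(z)=1$, provided that $\Phi$ is not a
multiple of $d\kappa$.

Suppose instead that $\Psi=\Phi-\beta\,d\kappa$ vanishes on the tangent space of
$\Rat_2$ for some $\beta\in\C$. Choose a generic coordinate, and let $Q$ be the
denominator of $f$. The tangent vectors are the functions $\dot f=S/Q^2$ with
$S$ a polynomial of degree at most $4$. The formula for $\Psi(\dot f)$ is a
linear combination of the values of $\dot f$ on $Z$, with nonzero coefficients,
and of the values of $\dot f$ and $\dot f'$ on $W$. It makes sense for any
function holomorphic near $Z\cup W$. It vanishes on $\xi\circ f-f'\xi$ for every
such function $\xi$, since this variation is a change of local coordinates. Put
\[
q(w)=\Psi\Bigl(z\mapsto\frac{f'(z)}{w-z}\Bigr)
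    =\Psi\Bigl(z\mapsto\frac1{w-f(z)}\Bigr).
\]
By the first expression, $q$ is rational, with a simple pole at each point of
$Z$, at most double poles on $W$, and no other poles. By the second,
$q(w)=O(w^{-4})$ at infinity, because $1$, $f$ and the square of $f$ are tangent
vectors. If $w$ is generic and $y_1,y_2$ are its preimages, the function
\[
z\mapsto\frac1{w-f(z)}-\sum_j\frac{f'(z)}{f'(y_j)^2\,(y_j-z)}
\]
has no pole at $y_1$ or $y_2$, so it too is a tangent vector. Applying $\Psi$
gives
\begin{equation}\label{push}
q(w)=\sum_j q(y_j)/f'(y_j)^2 .
\end{equation}

Since $|\kappa|\le1$, there are local coordinates in which $|f'|\le1$ on $W$. The
$r$-neighborhood $V_r$ of $W$ then maps into $V_{r'}$, with $r'=r+O(r^2)$ and
$r'\ge r$. Changing variables,
\[
\int_{\C\setminus V_{r'}}
\Bigl(\sum_j\frac{|q(y_j)|}{|f'(y_j)|^2}-|q(w)|\Bigr)
\le\int_{\C\setminus V_r}|q|-\int_{\C\setminus V_{r'}}|q|=O(r).
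\]
The integrand on the left is nonnegative, so it vanishes: there is no
cancellation in \eqref{push}. The rational function
$q(y)/\bigl(f'(y)^2q(f(y))\bigr)$ is therefore real, hence a nonzero constant.
But it vanishes at the preimage of $z_0$ outside $Z$, which is neither a critical
point of $f$ nor a pole of $q$. This is a contradiction.
\end{proof}

Next, no singular map escapes during the second half of the path.

\begin{lemma}\label{proper}
Suppose that $\mu(f_n)\in[0,1]$ and $\sigma(f_n)\to\infty$, and let $\rho_n$ be
the multiplier of a $p$-cycle of $f_n$. Then $\liminf|\rho_n|>1$.
\end{lemma}

\begin{proof}
We pass to subsequences freely and drop the index $n$. By \eqref{cubic} we may
take $f=N_{\lambda,b}$ with $\lambda\to-1$. By \eqref{coords} we have
$b\to\infty$ and, for a suitable sign of $b$, $(1+\lambda)b\to T\in[0,1]$. Hence,
locally uniformly on $\C^*$, we have $f\to\infty$ and
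\[
f(f(w))=\lambda^{-2}\Bigl(w+(1+\lambda)b+\frac1w+\frac{\lambda}{f(w)}\Bigr)
\longrightarrow G(w)=w+T+\frac1w .
\]
Under $G$, the critical point $1$ increases to $+\infty$. The critical point $-1$
moves monotonically in $(-\infty,-1]$ to the attracting fixed point $-1/T$, or to
$-\infty$ if $T=0$. So all other finite cycles of $G$ are repelling.

Let $w_i\to\omega_i\in\Ch$, with $i$ taken modulo $p$, be the points of the
cycle. If $T>0$, no $\omega_i$ equals $-1/T$, since $f\circ f$ contracts a fixed
disc around this point and $p\ge3$. It follows that no $\omega_i$ equals $\pm1$,
for that critical point would be periodic under $G$. Thus
\[
|\rho|\longrightarrow\prod_i|1-\omega_i^{-2}|,
\]
and no factor is zero. If some $\omega_i$ is $0$, the product is infinite. If
none is $0$ but some is finite, the $\omega_i$ alternate between $\infty$ and a
repelling cycle of $G$, and the product exceeds $1$.

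It remains to exclude that all $\omega_i$ are $\infty$. The differences
$\delta_i=w_{i+2}-w_i$ are nonzero, and in this case
\[
\frac{\delta_{i+1}}{\delta_i}
=\frac1\lambda\Bigl(1-\frac1{w_iw_{i+2}}\Bigr)\longrightarrow-1 .
\]
So $(\delta_0+\delta_2+\dots+\delta_{2p-2})/\delta_0\to p$. But the sum
telescopes to $0$.
\end{proof}

At the end of the first half of the path, the limb $\Lambda$ does escape.

\begin{lemma}[Petersen]\label{limb}
As $t$ increases to $1$, we have $\sigma\to\infty$, and hence $u\to-1$, uniformly
on $h_t(\Lambda)$.
\end{lemma}

\begin{proof}
We use Pommerenke's length--area inequality \cite{Po,Pe}. Let $\psi:\D\to\Omega$
uniformize an invariant attracting basin of a rational map $R$, and let
$\zeta\in\partial\D$ be fixed by $\psi^{-1}R\psi$, with multiplier $k$. If $\psi$
tends to a repelling fixed point $z$ of $R$ along a curve ending at $\zeta$, then
some logarithm of $R'(z)$ has modulus at most $2\log k$.

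Let $\lambda=-t$ and $f=h_t(c)$, with $c\in\Lambda\setminus\{-3/4\}$. The basin
of $W$ is a disc, on which $f$ is conjugate to
$B(z)=z(z+\lambda)/(1+\lambda z)$. The fixed point multipliers of $B$ are
$\lambda,\lambda,2/(1+\lambda)$, so its $2$-cycle has multiplier $(2+\lambda)^2$.
The ray $1/3$ of $f_c$ lands at a repelling fixed point; let $\chi$ be the
multiplier of the corresponding fixed point of $f$. Read in the two uniformizing
coordinates, the hybrid equivalence is quasiconformal, so it extends to a
conjugacy of $z^2$ with $B$ on the unit circle. It therefore carries the end of
this ray to a curve ending on the $2$-cycle of $B$. The inequality for
$R=f\circ f$ gives $|\log\chi^2|\le4\log(2+\lambda)$ for some branch of the
logarithm. At $c=-3/4$ we have $\chi=-1$.

So $\chi^2\to1$ uniformly on $\Lambda$. Since
$\sigma=\lambda+\chi+(2-\lambda-\chi)/(1-\lambda\chi)$, the value of $\sigma$ is
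close to $1$ when $\chi$ is close to $1$, and large when $\chi$ is close to $-1$.
The second case occurs at $c=-3/4$, and hence on all of the connected set
$\Lambda$.
\end{proof}

A degree count now shows that nothing else is lost.

\begin{proposition}\label{paths}
For $t<1$, the singular classes in $L_t$ are the $x_H(t)=h_t(c_H)$ with
$H\in P_{p,1}$. For $H\in P_{p,2}$, the paths $x_H$ extend continuously to
$[0,2]$, and are at all times distinct and nonreal. For $t\ge1$, these are all
the singular classes in $L_t$.
\end{proposition}

\begin{proof}
A singular map has a critical point outside the basin of $W$, so its Julia set
is connected. The first assertion now follows from Theorem~\ref{motion}.

\emph{Centers outside $\Lambda$ stay bounded as $t\to1$.} Put $\lambda=-t$, and
let $d_n$ be the degree of the rational function $w_n(b)=N_{\lambda,b}^n(1)$, so
that $d_1=1$. The finite poles of $w_{n+1}$ are the finite zeros and poles of
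$w_n$, with the same multiplicities. If $-1<\lambda<0$, then
$w_n\sim(\lambda^{-1}+\dots+\lambda^{-n})b$ has a simple pole at $b=\infty$, so
$d_{n+1}=2d_n$. If $\lambda=-1$, then $w_{n+2}=w_n+1/w_n-1/w_{n+1}$. At
$b=\infty$, the function $w_n$ now has a simple pole for odd $n$ and a finite
value greater than $1$ for even $n>0$, so $d_{n+1}=2d_n+(-1)^n$. Counted with
multiplicity, the number of solutions of $w_p(b)=1$ in $\C$ is therefore
\[
2^{p-1}\quad\text{if }-1<\lambda<0,\qquad\qquad
e=\frac{2^p-(-1)^p}{3}\quad\text{if }\lambda=-1 .
\]

Now count the angles $j/(2^p-1)$, $0\le j\le2^p-1$, two for each component. We
find that $\M$ has $2^{p-1}$ centers of period dividing $p$, and that
$\lceil(2^p-1)/3\rceil=e$ of them lie outside $\Lambda$. For $-1<\lambda<0$, each
center gives through $h_t$ a different solution of $w_p(b)=1$. So these are all
the solutions, and they are simple. By Rouch\'e's theorem, at least $e$ of them
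lie in a fixed disc for all $\lambda$ near $-1$. By Lemma~\ref{limb}, these must
be the $e$ centers outside $\Lambda$.

\emph{Their roots stay bounded.} The map $f_{-3/4}\in L_1$ has $|C_p|$ distinct
$p$-cycles, and hence so does $N_{-1,b}$ for all but finitely many $b$. By
Lemma~\ref{proper}, on any sufficiently large circle $|b|=r$ all these cycles
exist and are repelling. This remains true on that circle for $\lambda$ near
$-1$. For $H\in P_{p,2}$, the connected set $h_t(H\cup\{c_H\})$ consists of maps
with a nonrepelling $p$-cycle, so it cannot meet the circle. It stays inside,
with its center.

\emph{Conclusion.} For $H\in P_{p,2}$, the path $x_H(t)$ thus accumulates at a
singular class of $L_1$ as $t\to1$. By Lemma~\ref{trans} it converges, and
different paths have different limits. Every singular class of $L_1$ continues
to $t<1$, so by Lemma~\ref{limb} it is one of these limits. For $1\le t\le2$, the
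singular pairs $(t,f)$ form a compact set by Lemma~\ref{proper}, and hence a
finite covering of $[1,2]$ by Lemma~\ref{trans}. So the paths extend uniquely,
remain distinct, and account for all singular classes. Finally, complex
conjugation takes $x_H$ to the path of the mirror image of $H$. This is a
different component, so $x_H(t)$ is never real.
\end{proof}

One finite parameter of $\F_2$ is still to be examined, namely the one where
$g_a$ degenerates.

\begin{lemma}\label{puncture}
The projection $\pi:\Cyc_p(\F_2)\to\Ch$ is unramified over $a=-1$.
\end{lemma}

\begin{proof}
Let $z_i(a)$ be the points of a $p$-cycle for $a$ near $-1$, and let $z_i'(a)$ be
their continuations once around $-1$. These are algebraic functions, so $z_i$
and $z_i'$ have a common limit $\omega_i\in\Ch$ as $a\to-1$. Away from $\pm1$,
\[
g_a(g_a(z))=-1+\frac{1-z^2}{1-g_a(z)}\longrightarrow-\frac{1+z^2}{2}.
\]
For the limit map, $\infty$ is an attracting fixed point, and the orbit of $0$
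decreases strictly within $(-1,0]$. As in Lemma~\ref{proper}, it follows that no
$\omega_i$ is $0$ or $\infty$. If $z_0\ne z_0'$, multiply over $i$ the identities
\[
\Bigl(\frac{z_{i+1}-z_{i+1}'}{z_i-z_i'}\Bigr)^2
=g_a'(z_i)\,g_a'(z_i')\,\frac{(z_i+z_i')^2}{4z_iz_i'} .
\]
The left sides have product $1$, and each fraction on the right tends to $1$. So
the product of the two multipliers tends to $1$, contrary to Lemma~\ref{proper}.
\end{proof}

\subsection{Edges}

\begin{proposition}\label{star2}
There is an adapted star for $\F_2$.
\end{proposition}

\begin{proof}
We construct the arcs in the upper half-plane $\HH$; the lower one is treated in
the same way. Let $H$ range over the components of $P_{p,2}$ with $c_H\in\HH$.
Put $\Lambda_t=h_t(\Lambda)$ for $t<1$ and $\Lambda_t=\emptyset$ for $t\ge1$. Let
$U_t$ be the component of $\HH\setminus\Lambda_t$ adjacent to $0$. It is simply
connected, because for $t<1$ the compact set $\Lambda_t$ is connected and meets
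the real axis.

The singular parameters in $U_t$ are exactly the $x_H(t)$. For $t\ge1$ this is
Proposition~\ref{paths}. For $t<1$, note also that $h_t$ keeps nonreal points
nonreal, being injective and compatible with conjugation. So it maps the
connected set $(\M\cap\HH)\setminus\Lambda$ into $U_t$.

A \emph{fan} at time $t$ is a family of arcs from $0$ to the $x_H(t)$, otherwise
disjoint and contained in $U_t$, with properties (2) and (3) of an adapted star.
Proposition~\ref{star1} gives a fan at time $0$. We claim that the existence of a
fan is a locally constant condition on $t$.

Fix $t_0$. Choose a closed Jordan disc $K$ that contains a half-disc centered at
$0$, lies in $U_{t_0}$ apart from a short real segment, and has all $x_H(t_0)$ in
its interior. These properties persist for $t$ in an interval $J$ around $t_0$;
when $t_0=1$ this uses Lemma~\ref{limb}. Let $t\in J$. Since $U_t$ is simply
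connected, the Schoenflies theorem lets us view $U_t$ as a half-plane and $K$ as
a half-disc in it. Any fan can then be pushed radially into $K$ by an isotopy
fixing $0$ and the $x_H(t)$. Next, the motion of the points $x_H(t)$, $t\in J$,
extends to an isotopy of $K$ that fixes its boundary. This transports the arcs
to any other time in $J$. Neither isotopy changes the order of the arcs or moves
an arc across a singular parameter. By homotopy lifting, both preserve (3), and
the claim follows.

Hence there is a fan at time $2$. The upper and lower fans together satisfy (2)
and (3), and they satisfy (1) by Proposition~\ref{paths} and
Lemma~\ref{puncture}.
\end{proof}

\subsection{Faces}

As in \cite{DMST}, write $a=\tau^{-3}-1$. In the coordinate $\zeta=-\tau z$, the
map $g_a$ becomes
\[
\zeta\longmapsto\tau+\frac1{\zeta^2-\tau^2}.
\]
At $\tau=0$ this is $\zeta^{-2}$, whose $p$-cycles are repelling and so continue
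holomorphically to small $\tau$. Multiplying $\tau$ by a cube root of unity
leaves $a$ unchanged and multiplies $\zeta$ by the same root. So the monodromy
around $a=\infty$ rotates the cycles of $\zeta^{-2}$ by a third of a turn, and
the poles correspond bijectively to the trios.

Follow the vertex $A=\cy\theta$ along $a\in[0,\infty]$, with $\tau>0$. By
Lemma~\ref{sign} its signature stays equal to $A$. The limit is a $p$-cycle of
$\zeta^{-2}$, which lies on the unit circle and avoids $\pm1$. Since
$\zeta=-\tau z$, this cycle contains a point $e^{2\pi i\eta}$ such that, for
every $k\ge0$, the angle $(-2)^k\eta$ lies in $(1/2,1)$ exactly when digit $k+1$
of $\theta$ is $0$. This says that $\eta=\theta^*$. So the lift of $[0,\infty]$
from $A$ ends at the pole $[A]_2$. With Lemma~\ref{star} and
Proposition~\ref{star2}, this proves Theorem~\ref{main} for $m=2$ and $p\ge3$.

\section{Periods one and two}\label{S:low}

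For $p=2$, the map $\pi$ has degree one and there are no primitive components.
Both curves are spheres with one vertex and one face, as the algorithm
prescribes.

For $p=1$, both curves are the $z$-sphere, with $c=z-z^2$ and $a=z-z^2-z^3$
respectively. The main cardioid is the only component, and $\Sigma_{1,m}$ is a
bigon with its two sides glued together. Its edge is realized by the segment
$[0,1]$, which covers $[0,1/4]$ twice, and by the segment $[0,(\sqrt5-1)/2]$,
which covers $[0,5/27]$ twice. In each case the complement is a disc containing
the only pole. For $m=2$, this face also contains the third fixed point of $g_0$
and a ramification point over $a=-1$. One may make that fixed point a vertex by
adding the branched lift of $[-1,0]$, an edge that belongs to the puncture rather
than to a component. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
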